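\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{From the Liquidity Trap to the Target:\\ A Short Proof and a Missing Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I revisit Piergallini's (2021) result that an activist fiscal rule connects the liquidity trap to the inflation target. A change of variables reduces his model to one second-order equation, in which inflation can peak only between its two steady-state values. This yields a short proof that the connection exists if and only if the economy has no cycle. Near the trap, the escape path is then determinate under moderate rules and indeterminate under aggressive ones. The no-cycle condition is absent from the original statement and cannot be dropped: an explicit economy meets all the original assumptions and has no connection.

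\medskip
\noindent\textbf{JEL Classification:} C62; E31; E62; E63.

\noindent\textbf{Keywords:} Liquidity Traps; Fiscal Rules; Heteroclinic Orbits; Li\'enard Equation.
\end{abstract}

\section{Introduction}

An interest rate rule that respects a lower bound typically supports two steady states, the inflation target and a liquidity trap. Whether a solvent government can move the economy from the second to the first is a question about global dynamics. Piergallini (2021), henceforth P, studies it in a monetary economy with finite lives. He finds that debt targeting makes the trap an attractor. His main result is that a sufficiently activist fiscal rule makes the trap unstable and joins it to the target by a heteroclinic orbit. The escape is determinate if the trap is a node and indeterminate if it is a spiral point.

This paper gives a short and complete proof of that result, with one correction. First, I replace inflation and public liabilities by total consumption and its rate of change. The model becomes a single second-order equation, and its turning points can be read off the sign of one function.

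Then I show that some path out of the trap never reaches the target rate of inflation in finite time. Otherwise the speeds at which paths cross that rate would form a nonempty set of real numbers that is both open and compact. The path is bounded, so it converges to the target unless there is a cycle. This argument needs no isoclines, slope comparisons or trapping region, and it treats nodes and spirals together.

The correction is that P asserts the connection without excluding cycles. \emph{In that form the claim is false}, for nodes as well as spirals (Appendix A). What I prove is the claim under the added condition that there is no cycle. The condition is necessary as well as sufficient, so the theorem covers every two-steady-state economy in P's class in which the connection exists. I also give two tests for it in terms of the policy functions.

Section 2 discusses earlier work, and Section 3 sets out the model. Section 4 treats debt targeting, Section 5 proves the main theorem, and Section 6 concludes.

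\section{Related Literature}

The model, the fiscal rules, the local stability conditions and the node--spiral distinction are all due to P. I refer throughout to the 2021 preprint; I have not examined the journal version (Piergallini, 2023). P supports the connection with phase diagrams and, for the node, with a trapping region outlined in a footnote. That outline infers from a tangency at the trap that the orbit never crosses a certain line. The inference needs information away from the steady states, which the assumptions do not provide.

The alternative between a saddle connection and a cycle appears in Benhabib, Schmitt-Groh\'e and Uribe (2001), for a representative agent economy near a bifurcation point. The closest work in method is Piergallini (2026). It obtains global results for a cashless New Keynesian model by excluding closed orbits with Bendixson's criterion, and it notes that nonseparable money may allow periodic equilibria. My analysis differs in two respects. It involves no small parameter, and it does not require the divergence of the vector field to keep one sign.

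The tools are classical. The second-order equation is of the type studied by Li\'enard (1928), and the energy function and the variable $y-G(x)$ used below belong to that theory. The open-and-compact argument is an elementary case of the topological method of Wa\.zewski (1947). The triangle in the Corollary is the usual device for travelling waves (Kolmogorov, Petrovskii and Piskunov, 1937; Aronson and Weinberger, 1978). My contribution is the reduction of P's model to this form, the exact criterion, and the counterexample.

\section{The Model}

\subsection{Households and Monetary Policy}

Households have uncertain lifetimes as in Yaari (1965) and Blanchard (1985). Their rate of time preference is $\rho>0$, their death rate is $\mu>0$, and population grows at rate $n$. Put $\kappa=(n+\mu)(\rho+\mu)>0$. At a nominal interest rate $R>0$ they choose a ratio $\Omega(R)$ of consumption to real balances. Total consumption, which includes forgone interest, is then $\Lambda(R)=1+R/\Omega(R)>1$ per unit of goods, with $\Lambda'>0$.

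The central bank sets $R=\Psi(\pi)$, where $\pi$ is inflation. The function $\Psi:\mathbb R\to(0,\infty)$ is strictly convex, with $\Psi'>0$ and with $\Psi'(\pi^*)>1$ at the target $\pi^*$. The real rate is $r=\Psi(\pi)-\pi$. All primitive functions are twice continuously differentiable. With $a$ denoting the ratio of government liabilities to output, P's equilibrium condition for inflation is
\begin{equation}\label{pi}
\Lambda'(\Psi(\pi))\,\Psi'(\pi)\,\dot\pi=(r-\rho)\,\Lambda(\Psi(\pi))-\kappa a .
\end{equation}
Equation \eqref{pi} and the two fiscal rules below define the model. As in P, solvency is a maintained property of the fiscal rule. No proof uses it.

\subsection{A Change of Variable}

The left side of \eqref{pi} is the time derivative of $x=\Lambda(\Psi(\pi))$. This variable increases with $\pi$ and ranges over an open interval $I=(x_-,x_+)$ with $x_-\ge1$. Regard $r$ as a function of $x$. Then
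\begin{equation}\label{x}
\dot x=F(x)-\kappa a,\qquad F(x)=(r(x)-\rho)\,x .
\end{equation}
The derivative $r'(x)$ has the sign of $\Psi'-1$. Moreover $r\to+\infty$ at both ends of $I$: on the left because $r>-\pi$, and on the right by convexity. Hence $F\to+\infty$ at both ends. At a steady state $F'=\kappa a/x+xr'$, which is the entry that P calls $J_{22}$ or $K_{22}$.

\section{Debt Targeting and the Basin of the Trap}

Let $\dot a=-\phi(a-a^*)$ with $\phi>0$. As in P, suppose that $F=\kappa a^*$ has exactly two solutions $x^L<x^*$, with $F'(x^L)<0<F'(x^*)$. The eigenvalues are $-\phi$ and $F'$, so the trap is a sink and the target is a saddle.

\begin{proposition}
If $(a_0,\pi_0)$ lies on the saddle path, the solution starting from $(a_0,\pi)$ converges to the trap if and only if $\pi<\pi_0$. The saddle path is the boundary of the trap's basin of attraction.
\end{proposition}

\begin{proof}
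The path of $a$ does not depend on $x$ and tends to $a^*$. Since $F\to+\infty$ at both ends of $I$, $x$ stays away from $x_-$, and it runs off to $x_+$ once it passes a high enough level. Any level $c$ with $F(c)\ne\kappa a^*$ is eventually crossed in one direction only. So a solution that does not run off converges to $x^L$ or to $x^*$.

Two distinct solutions with the same $a_0$ stay ordered. They cannot both tend to $x^*$, because $F'(x^*)>0$ would make their gap grow. Hence solutions below the saddle path tend to $x^L$, and those above it run off. Both outcomes are open conditions on the initial point, which gives the last assertion.
\end{proof}

\section{Leaving the Trap under Activist Fiscal Rules}

Now let the primary surplus be $\Theta(r)a+\Gamma(r)$, with $\Theta$ and $\Gamma$ increasing. Then
\begin{equation}\label{a}
\dot a=ga-\Gamma(r),\qquad g=r-n-\Theta(r).
\end{equation}
The degree of activism is $\sigma=\Gamma'(r)+\Theta'(r)a-a$. In this notation P's assumptions read as follows.

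\begin{description}
\item[(A1)] There are exactly two steady states, the trap $L=(a^L,\pi^L)$ and the target $S=(a^*,\pi^*)$. They satisfy $\Psi'(\pi^L)<1<\Psi'(\pi^*)$, $a^*>0$ and $F'(x^L)<0$.\footnote{To obtain exactly two steady states, P imposes $\Gamma>0$ and $\sigma>0$ on the locus $\dot a=0$. I assume the number directly and do not use these restrictions. They would not suffice: if $\Gamma$ in Appendix A is flattened at high real rates so as to be bounded, with $\Gamma'>0$, then the function $f$ in \eqref{lienard} tends to $+\infty$ at both ends of $I$ and further steady states appear.}
\item[(A2)] $\sigma>gF'/(\kappa r')$ at both steady states, and $g+F'>0$ at $L$.
\end{description}

Put $y=\dot x=F(x)-\kappa a$ and use $(x,y)\in I\times\mathbb R$ as coordinates. Equation \eqref{a} becomes $\kappa\dot a=f-gy$, where $f=gF-\kappa\Gamma(r)$ depends on $x$ alone. Since $\dot y=F'y-\kappa\dot a$, the model is
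\begin{equation}\label{lienard}
\dot x=y,\qquad \dot y=T(x)\,y-f(x),\qquad\text{where } T=F'+g .
\end{equation}

Consider local dynamics first. Steady states are the zeros of $f$. At each of them the eigenvalues solve $\lambda^2-T\lambda+f'=0$, the eigenvectors are $(1,\lambda)$, and
\begin{equation}\label{local}
f'=gF'-\kappa r'\sigma,\qquad T^2-4f'=(g-F')^2+4\kappa r'\sigma .
\end{equation}
Thus (A2) says exactly that $f'(x^*)<0<f'(x^L)$ and $T(x^L)>0$.

It follows that $S$ is a saddle. Its stable arm slopes upward, because there $\kappa\,da/dx=F'(x^*)-\lambda>0$ with $\lambda<0$. It also follows that $L$ is a source, so no other solution converges to it. With all terms evaluated at $L$, the trap is a node if $\sigma<\bar\sigma$ and a spiral point if $\sigma>\bar\sigma$, where
\[
\bar\sigma=\frac{(g-F')^2}{4\kappa|r'|}
\]
is P's threshold.

Turn to global dynamics. The function $f$ is positive on $(x^L,x^*)$ and negative outside $[x^L,x^*]$. On a nonconstant solution, $y=0$ implies $\dot y=-f(x)\neq0$. So the zeros of $y$ are isolated, and
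\begin{equation}\label{peak}
\textit{every local maximum of $x(t)$ lies in $(x^L,x^*)$.}
\end{equation}

A \emph{connection} is a trajectory that tends to $L$ as $t\to-\infty$ and to $S$ as $t\to+\infty$. A \emph{cycle} is a nonconstant trajectory that is either periodic or a loop, meaning that it tends to $S$ in both time directions.

\begin{theorem}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}
\item[(i)] Some nonconstant solution tends to $L$ as $t\to-\infty$, is bounded for all $t$, and always has $\pi<\pi^*$.
\item[(ii)] A connection exists if and only if there is no cycle. It is then unique.
\item[(iii)] Suppose there is no cycle and $\sigma<\bar\sigma$. In a small neighborhood of $L$, the points that lead to $S$ lie on one downward-sloping arc, which ends at $L$ tangent to an eigenline. In that neighborhood each $a(0)$ admits at most one $\pi(0)$ leading to $S$, and each $a(0)$ close to $a^L$ on one side admits exactly one.
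\item[(iv)] Suppose there is no cycle and $\sigma>\bar\sigma$. Given a neighborhood of $L$ and an integer $N$, every $a(0)$ close enough to $a^L$ admits at least $N$ values of $\pi(0)$ in that neighborhood that lead to $S$.
\end{enumerate}
\end{theorem}

The proof uses standard facts about planar $C^1$ systems (Teschl, 2012, Chapters 7 and 9). Exactly two nonconstant trajectories converge to a saddle, from opposite directions along the stable eigenline. A periodic orbit in a simply connected domain encloses a steady state. Finally, suppose that there are finitely many steady states and that a forward trajectory stays in a compact set. By the Poincar\'e--Bendixson theorem, its limit set is a steady state, a periodic orbit, or a union of steady states and trajectories joining them.

\begin{proof}
\emph{Step 1: some path from $L$ stays below $x^*$.} Let $U$ be the set of points that tend to $L$ in backward time. Since $L$ is a source, $U$ is open and contains a small circle $C$ around $L$. Suppose that every trajectory starting on $C$ reaches the line $x=x^*$. Its first arrival has $y>0$ and so is transversal. The arrival speed is therefore a continuous function $Y$ on $C$. Moreover
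\[
Y(C)=\{y>0:(x^*,y)\in U\},
\]
because a trajectory that comes from $L$ to such a point has crossed $C$ and, by \eqref{peak}, has not met the line before. The left side is compact and nonempty, and the right side is open in $\mathbb R$. This is impossible. So some trajectory starting on $C$ never reaches $x^*$ in forward time. By \eqref{peak}, it did not reach $x^*$ in the past either.

\smallskip
\emph{Step 2: this path is bounded.} Fix $x_0\in I$ below $x(0)$, $x^L$ and $x_-+\frac12$, and put $G(x)=\int_{x_0}^xT$. To the left of $x^L$ the function $r$ is decreasing, and $g\le r+\text{const}$ because $\Theta$ is increasing. Since $x>1$ and $x_0-x<\frac12$, as $x\downarrow x_-$ we have
\begin{equation}\label{G}
G(x)=F(x)-F(x_0)-\int_x^{x_0}g\;\ge\;\tfrac12r(x)-\text{const}\;\longrightarrow\;+\infty .
\end{equation}

Cut the forward path at the zeros of $y$ into \emph{swings}, on each of which $x$ is monotone. While $x$ lies in a compact interval $J\subset I$, equation \eqref{lienard} gives
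\[
\Bigl|\frac{d}{dt}\log(1+y^2)\Bigr|=\frac{2|Ty-f|}{1+y^2}\,|\dot x|\le c_J\,|\dot x| .
\]
So, as long as a swing has remained in $J$, $|y|$ is at most a constant $M_J$ that is the same for all swings.

By \eqref{peak}, every downward swing starts in $J=[x_0,x^*]$. If it passes $x_0$, it does so with $y\ge-M_J$. For the rest of that swing $\frac{d}{dt}(y-G(x))=-f>0$, so $G(x)\le y+M_J\le M_J$. By \eqref{G}, $x$ therefore stays above some $x_1>x_-$. The interval $[x_1,x^*]$ now bounds $y$ as well. The path stays in a compact subset of $I\times\mathbb R$, which proves (i).

\smallskip
\emph{Step 3: connection or cycle.} The limit set of this path does not contain the source $L$. By the Poincar\'e--Bendixson theorem, either the path converges to $S$ or there is a cycle.

Conversely, \eqref{peak} confines every connection and every cycle to $x<x^*$. Only one trajectory converges to $S$ from that side. Hence a connection is unique and excludes a loop. A periodic orbit encloses a steady state, which cannot be $S$. It thus separates $L$ from $S$ and excludes a connection. This proves (ii).

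\smallskip
\emph{Step 4: the connection near $L$.} A point of $U$ leads to $S$ if and only if it lies on the connection $H$. As $t\to-\infty$, the polar angle $\theta$ of $(x-x^L,y)$ along $H$ satisfies
\[
\dot\theta=-\bigl(\sin^2\theta-T(x^L)\sin\theta\cos\theta+f'(x^L)\cos^2\theta\bigr)+o(1).
\]

If $\sigma<\bar\sigma$, the zeros of the bracket are isolated and it changes sign at each. So $\theta$ converges to one of them, that is, $y/(x-x^L)$ tends to an eigenvalue $\eta>0$. Then
\[
\kappa\frac{da}{dx}=\frac fy-g\;\longrightarrow\;\frac{f'(x^L)}{\eta}-g(x^L)=F'(x^L)-\eta<0 .
\]
An initial arc of $H$ is therefore a decreasing graph over an interval with endpoint $a^L$. The rest of $H$ stays away from $L$. This proves (iii).

If $\sigma>\bar\sigma$, the bracket is bounded away from zero and $H$ winds around $L$ infinitely often. Where it crosses $x=x^L$, the difference $\kappa(a-a^L)=-y$ alternates in sign. Every neighborhood of $L$ thus contains $N$ disjoint arcs of $H$, on each of which $a$ covers an open interval around $a^L$. This proves (iv).
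\end{proof}

The absence of cycles can be checked from the policy functions. Let $V(x)=\int_{x^L}^xf$.

\begin{corollary}
Under \textup{(A1)} and \textup{(A2)}, the connection exists if either of the following holds.
\begin{enumerate}
\item[(a)] $T(x)>0$ whenever $x<x^*$ and $V(x)<V(x^*)$.
\item[(b)] For some $k>0$, $f(x)/(x-x^L)<k\,(T(x)-k)$ on $[x^L,x^*]$, the quotient being read as $f'(x^L)$ at $x^L$.
\end{enumerate}
Under \textup{(b)}, $L$ is a node, inflation rises monotonically along the connection, and the connection is tangent at $L$ to the eigenline of the smaller eigenvalue.
\end{corollary}

\begin{proof}
(a) The energy $E=y^2/2+V(x)$ satisfies $\dot E=Ty^2$. A cycle would contain a point with $E<V(x^*)$: a peak of a periodic orbit, or a point of a loop shortly before $S$. Going backward from there, $V\le E$ keeps $T>0$, so $E$ keeps falling. The trajectory can neither be periodic nor have come from $S$.

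(b) Consider the triangle $x^L<x<x^*$, $0<y<k(x-x^L)$. The flow points outward on all three sides. Indeed $\dot y=-f<0$ on the base, $\dot x>0$ on the right side, and $\dot y-k\dot x=k(T-k)(x-x^L)-f>0$ on the hypotenuse. The left stable branch of $S$ therefore lies in the triangle for its entire past. There $x$ is monotone, so the branch comes from $L$. At $x^L$ the hypothesis reads $k^2-Tk+f'<0$, which places $k$ strictly between two real eigenvalues. The limiting slope of the branch is at most $k$, so it is the smaller one.
\end{proof}

Part (b) is a valid version of P's trapping region, and its proof does not need the Theorem. For an example, fix an increasing locus $a=A(r)$ and take $\Theta=r-n-g$ and $\Gamma=gA$ with $g$ constant. Then $f/g$ does not depend on $g$, so (b) holds with $k=g/2$ for all large $g$.

Two remarks explain why (iii) is worded as it is. First, P's ``global determinacy'' is the uniqueness of the escape from a neighborhood of the trap, and (iii) establishes it in that sense. It cannot mean that $\pi(0)$ is unique among all real numbers, because $a$ is not monotone along $H$.\footnote{Near $S$, $\dot a>0$. If $H$ ever crosses $x=x^L$ upward, then $\kappa\dot a=-gy<0$ there, since $g=T-F'>0$ at $L$. Otherwise $x>x^L$ along $H$, and $\dot a<0$ on the initial arc.} Second, P takes $H$ to be tangent to the eigenline of the smaller eigenvalue. This holds unless $H$ is one of the two trajectories that leave the node along the other eigenline. Appendix B shows that the exception occurs.

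\section{Conclusions}

Written in terms of total consumption, P's model can be analyzed in a few steps, and three conclusions follow. First, under debt targeting every path that starts below the saddle path ends in the trap. Second, under an activist rule there is always a bounded path out of the trap, and a path from the trap to the target exists exactly when there is no cycle. P's threshold then separates determinate from indeterminate escapes. Third, no conditions of the form (A2) at the two steady states guarantee the connection on their own. The behavior of the rule at other interest rates matters, and the Corollary says what is enough.

\section*{Appendix A}

I construct economies that satisfy P's assumptions and have no connection. The numbers are chosen for easy algebra and are not a calibration. The idea is the familiar one of slightly destabilizing a weakly attracting steady state.

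Take the CES subutility $2cm/(c+m)$ in consumption $c$ and real balances $m$. Then $\Omega=\sqrt R$ and $x=1+z$, where $z=\sqrt R$. Let $\rho=7$, $n=0$ and $\mu>0$. Define $\Psi$ through its inverse,
\[
\pi=6z-2/z-16 .
\]
This is an increasing, strictly concave function of $R$ that maps $(0,\infty)$ onto $\mathbb R$. So $\Psi$ is positive, increasing and strictly convex. Put $q=r-\rho=(z-3)^2+2/z>0$.

For small $\varepsilon,\delta>0$, let $g=6+\varepsilon$, $\Theta(r)=r-g$ and $\Gamma(r)=gB(q)/\kappa$, where
\[
B(q)=q\Bigl[\frac32+\frac{(q-12)^2}{72}+\delta(q-6)\Bigr],\qquad
B'(q)=\frac56+\frac{(q-8)^2}{24}+\delta(2q-6)>0 .
\]
Both fiscal functions are increasing, and $\Gamma>0$ and $\sigma=\Gamma'>0$, as P requires. Also $\Theta>1-\varepsilon$ and $\Gamma>0$ meet his sufficient conditions for solvency. Since $r>n$, every bounded path is solvent.

Direct expansion gives $F=z^3-5z^2+3z+11+2/z$ and
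\begin{align*}
T&=\varepsilon+\frac{(z-1)^2(3z^2-4z-2)}{z^2},\\
f&=\frac{gq\,(z-1)}{72z^2}\Bigl[(z-1)^2(4+9z^2-z^3)+72\,\delta z\,(2+5z-z^2)\Bigr].
\end{align*}
The last bracket is positive on $(0,5]$. On $[5,\infty)$, dividing it by $z^2(z-1)^2$ gives $9-z+4/z^2+\delta h(z)$, with $h$ and $h'$ bounded. For small $\delta$ it therefore has a single zero $z^*\in(9,10)$, with negative derivative.

There are thus exactly two steady states, $z=1$ and $z=z^*$, and $a=F/\kappa>0$ at both. At $z^*$ we have $\pi^*>0$, $r'>0$ and $f'<0$. At $z=1$,
\[
r'=F'=-6,\qquad T=\varepsilon,\qquad f'=36g\delta .
\]
By \eqref{local}, (A1) and (A2) hold. For small $\varepsilon$, the trap is a node if $\delta=\varepsilon^3$ and a spiral point if $\delta=\varepsilon$.

Now set $\varepsilon=\delta=0$. Near $z=1$, $f$ has the sign of $z-1$, and $T<0$ for $z\neq1$. So $E=y^2/2+V(x)$ has a strict local minimum at $L$ and strictly decreases along nonconstant solutions nearby. Let $D$ be the component containing $L$ of a small sublevel set of $E$. It is a compact neighborhood of $L$, it is forward invariant, and the time-one map sends it into its interior.

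By continuous dependence, for small $\varepsilon,\delta>0$ the time-one map still sends $D$ into $D$, and solutions stay close to $D$ in between. Every trajectory that comes from $L$ meets $D$, and so remains far from $S$ forever. Hence there is no connection, in either the node or the spiral case.

\section*{Appendix B}

Start from the node example of Appendix A. Keep $\delta$ fixed and raise $\varepsilon$. Assumptions (A1) and (A2) continue to hold, and $L$ remains a node. Follow the trajectory that leaves $L$ to the right along the eigenline of the larger eigenvalue. It is a branch of the strong unstable manifold and depends continuously on $\varepsilon$.

At the initial $\varepsilon$ it stays near $D$, so it must turn back before reaching $x^*$. For large $\varepsilon$, condition (b) of the Corollary holds. The trajectory then starts above the hypotenuse and cannot cross it, so it reaches $x^*$ without turning.

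These two outcomes are disjoint and open in $\varepsilon$. At some intermediate value neither occurs, and $x$ increases forever while remaining below $x^*$. The trajectory is bounded by Step 2, so it converges to $S$. The connection is then tangent to the eigenline of the larger eigenvalue.

\section*{References}

\begin{description}
\item[] Aronson, D. G. and H. F. Weinberger (1978), ``Multidimensional Nonlinear Diffusion Arising in Population Genetics'', \textit{Advances in Mathematics} 30, 33--76.
\item[] Benhabib, J., S. Schmitt-Groh\'e and M. Uribe (2001), ``The Perils of Taylor Rules'', \textit{Journal of Economic Theory} 96, 40--69.
\item[] Blanchard, O. J. (1985), ``Debt, Deficits, and Finite Horizons'', \textit{Journal of Political Economy} 93, 223--247.
\item[] Kolmogorov, A., I. Petrovskii and N. Piskunov (1937), ``\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique'', \textit{Bulletin de l'Universit\'e d'\'Etat \`a Moscou} A1, 1--25.
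\item[] Li\'enard, A. (1928), ``\'Etude des oscillations entretenues'', \textit{Revue G\'en\'erale de l'\'Electricit\'e} 23, 901--912 and 946--954.
\item[] Piergallini, A. (2021), ``Fiscal Stimulus of Last Resort'', arXiv:2104.02753.
\item[] Piergallini, A. (2023), ``Fiscal Stimulus of Last Resort'', \textit{Journal of Money, Credit and Banking}, doi:10.1111/jmcb.13014.
\item[] Piergallini, A. (2026), ``Fiscal Dominance and Global Determinacy'', arXiv:2610.32963.
\item[] Teschl, G. (2012), \textit{Ordinary Differential Equations and Dynamical Systems}, Providence: American Mathematical Society.
\item[] Wa\.zewski, T. (1947), ``Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires'', \textit{Annales de la Soci\'et\'e Polonaise de Math\'ematique} 20, 279--313.
\item[] Yaari, M. E. (1965), ``Uncertain Lifetime, Life Insurance, and the Theory of the Consumer'', \textit{Review of Economic Studies} 32, 137--150.
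\end{description}

\end{document}
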